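\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\I{\mathbb{I}}
\def\bV{\mathbf{V}}
\def\hess{\operatorname{Hess}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\tr{^{\mathrm T}}

\title{A short proof of the sharp heat kernel estimates\\ for the Grushin operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short real-variable proof of the sharp two-sided bounds of Chen, Li, Tang and Yang for the heat kernel of $\Delta_x+|x|^2\Delta_u$ on $\R^n\times\R^{n'}$, for all $n,n'\ge1$. Completing two squares extracts the factor $e^{-d^2/4}$ and leaves the expectation of a positive function of the norm of a Gaussian sequence. The triangle inequality reduces this expectation to the Gaussian measure of a spherical shell in $\R^n$. The same formula gives their uniform asymptotics, with smaller remainders, and their derivative estimates of every order.
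\end{abstract}

\section{Introduction}

Let $n,n'\ge1$. The Grushin operator on $\R^n_x\times\R^{n'}_u$ is
\[
\Delta_G=\Delta_x+|x|^2\Delta_u=\sum_jX_j^2+\sum_{j,k}U_{jk}^2,
\qquad X_j=\partial_{x_j},\quad U_{jk}=x_j\,\partial_{u_k}.
\]
Write $p_h(g,g')$ for the kernel of $e^{h\Delta_G}$ and $d=d(g,g')$ for the Carnot--Carath\'eodory distance. We are interested in the exact order of magnitude of $p_h\,e^{d^2/4h}$, uniformly in all variables.

For $n'=1$, Paulat \cite{Pa} computed $d$ and proved Gaussian upper bounds. Sharp bounds and uniform asymptotics in that case are due to Li \cite{Li12} for $n\ge3$, and to Li and Zhang \cite{LZ19} for all $n$. Chen, Li, Tang and Yang \cite{CLTY} settled the general case, using the method of \cite{Li21} and its development by Li and Zhang for step-two groups. They treat the kernel as an oscillatory integral. When the saddle point approaches the first pole of the integrand, they replace the singular factor by a Gaussian integral, shift contours, and apply a uniform stationary phase argument with separate tail bounds. The resulting integral is split into three or four regions, according to the position of the points. Saddle points away from the pole need another argument, and bounded $d^2/h$ is covered by general Gaussian estimates.

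The proof below keeps the integrand positive throughout. We replace \emph{every} factor in Mehler's formula by a Gaussian integral, after which the oscillatory integral can be evaluated exactly. A real change of Gaussian measure gives
\begin{equation}\label{intro}
p_1(g,g')=\kappa\Big(\frac{\tau}{\sin\tau}\Big)^{n/2}e^{-d^2/4}\;
\E\Big[N^{-n'}e^{-\frac{\tau^2}{2}(N-L^2/N)^2}\Big].
\end{equation}
Here $\kappa$ is a constant, $\tau\in[0,\pi)$, $N$ is the $\ell^2$ norm of a sequence of independent Gaussian vectors, and $L$ is the norm of its mean. Only the first vector has a variance that blows up as $\tau\to\pi$. The fluctuations of all the others change $N$ by $O(1)$. The expectation is therefore governed by the probability that the first vector lies in a certain shell. No contour shift, stationary phase or a priori heat kernel bound is needed, and small and large distances are treated together.

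Several ingredients are known. Our intermediate formula \eqref{mix} is the Brownian bridge representation of the Grushin kernel, written in the sine basis. See Taniguchi \cite{Ta}, who also proves negative moment bounds, and Wang \cite{Wa} for related probabilistic gradient estimates. The Karhunen--Lo\`eve expansion, with the top eigenvalue singled out, is used for similar Gaussian mixtures by Gulisashvili, Viens and Zhang \cite{GVZ}. The change of measure is the classical exponential tilting of Esscher and Cram\'er. Laplace-type formulas with positive integrand for step-two heat kernels go back to Li and Zhang; see \cite{LMZ}. The special role of the first factor is taken from \cite{CLTY}, and Lemma~\ref{shell} is a sharp-cutoff version of \cite[Proposition~4.1]{Li12}, as quoted in \cite[Lemma~5.3]{CLTY}. What we add is the passage through \eqref{intro} to uniform estimates. None of the results of these papers is used in the proofs.

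Section~\ref{S2} states the sharp bounds, and Sections~\ref{S3} and~\ref{S4} contain their complete proof. Sections~\ref{S5} and~\ref{S6} deduce the uniform asymptotics and the derivative estimates by the same method.

\medskip
\noindent\textbf{Notation.}
We write $f_1\lesssim f_2$ if $f_1\le Cf_2$, and $f_1\sim f_2$ if also $f_2\lesssim f_1$. Constants depend only on $n$, $n'$ and any displayed subscripts. For a sequence $z=(z_k)$ in $\R^n$ we put $\|z\|^2=\sum_k|z_k|^2$. Throughout, $Z_1,Z_2,\dots$ are independent standard Gaussian vectors in $\R^n$.

\section{Main results}\label{S2}

The dilations $(x,u)\mapsto(x/\sqrt h,u/h)$ reduce all statements to $p:=p_1$. For $g=(x,u)$ and $g'=(x',u')$, put
\[
R^2=|x|^2+|x'|^2,\qquad r=|u-u'|,\qquad b_k=x-(-1)^kx'\quad(k\ge1).
\]
Our starting point is the standard formula obtained from the Fourier transform in $u$ and Mehler's formula:
\begin{equation}\label{mehler}
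p(g,g')=(4\pi)^{-\frac n2-n'}\int_{\R^{n'}}\bV(\lambda)\,
e^{-\frac14\Psi(|\lambda|)+\frac i2(u-u')\cdot\lambda}\,d\lambda,
\end{equation}
where, by Euler's product and partial fraction expansions,
\begin{gather}
\bV(\lambda)=\Big(\frac{|\lambda|}{\sinh|\lambda|}\Big)^{\frac n2}
=\prod_{k\ge1}\Big(1+\frac{\lambda\cdot\lambda}{k^2\pi^2}\Big)^{-\frac n2},\label{V}\\
\Psi(t)=R^2\,t\coth t-2\,x\cdot x'\,\frac t{\sinh t}
=|x-x'|^2+2\sum_{k\ge1}\frac{t^2|b_k|^2}{k^2\pi^2+t^2}.\label{Psi}
\end{gather}
On the ball $\{\vt\in\R^{n'}:|\vt|<\pi\}$ define
\begin{equation}\label{phi}
\phi(\vt)=|x-x'|^2+2(u-u')\cdot\vt-4\sum_{k\ge1}\varphi_k(\vt),
\qquad \varphi_k(\vt)=\frac{|\vt|^2\,|b_k|^2}{2(k^2\pi^2-|\vt|^2)}.
\end{equation}
Unless a statement is made for all $g,g'$, we assume that
\begin{equation}
R>0\quad\text{and}\quad\phi\text{ has a critical point }\theta\text{ with }|\theta|<\pi.\tag{A}
\end{equation}
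The critical point is unique by strict concavity. If $x+x'\ne0$, then $\phi\to-\infty$ at the boundary of the ball, so (A) holds. Thus (A) includes the assumption (AN) of \cite{CLTY}, with the same $\theta$. Set
\[
\tau=|\theta|,\qquad\eps=\pi-\tau,\qquad a=\frac{2\,x\cdot x'}{R^2},\qquad
\beta=\sqrt{\frac{1+a}{1+a+\eps^2}}.
\]

\begin{theorem}[{\cite[Theorem~2.2]{CLTY}}]\label{main}
Uniformly under {\rm(A)},
\[
p(g,g')\sim e^{-\frac{d^2}4}\,
\frac{(1+d)^{\frac n2}\,(1+d+R)^{-n'}}{1+\beta\sqrt\eps\,d+\eps d}
\left(\frac{1+\beta\sqrt d}{1+\beta\sqrt\eps\,d+\sqrt{\eps d}}\right)^{n-2}.
\]
\end{theorem}

The corresponding asymptotic formulas are stated in Theorem~\ref{asym}. For the horizontal gradient $\nabla_G=(X_j,U_{jk})_{j,k}$ we obtain the following.

\begin{theorem}[{\cite[Theorem~2.4]{CLTY}}]\label{deriv}
For all $g,g'$, all $h>0$ and $l=1,2,\dots$,
\[
|\nabla_G^l\,p_h(g,g')|\lesssim_l h^{-\frac l2}\Big(1+\frac d{\sqrt h}\Big)^l\,p_h(g,g').
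\]
\end{theorem}

\section{\texorpdfstring{A positive expression for $p$}{A positive expression for p}}\label{S3}

Define
\[
\sigma_k=(k^2\pi^2-\tau^2)^{-\frac12},\quad
\gamma_k=k\pi\sigma_k^2\,b_k,\quad
L=\|\gamma\|,\quad\Lambda=\max(1,L),\quad y=\gamma_1/\sigma_1 .
\]
Since $\nabla\varphi_k(\theta)=|\gamma_k|^2\theta$, the equation $\nabla\phi(\theta)=0$ reads $u-u'=2L^2\theta$. In particular,
\begin{equation}\label{crit}
r=2\tau L^2,\qquad
\phi(\theta)=|x-x'|^2+2\tau r-2\tau^2\sum_k\sigma_k^2|b_k|^2 .
\end{equation}
Both the distance and the kernel will be computed by completing two squares:
\begin{align}
\frac{r^2}{4s^2}&=\tau r-\tau^2s^2+\tau^2\Big(s-\frac{L^2}s\Big)^2, && s>0,\label{sq1}\\
|k\pi\xi-b_k|^2-\tau^2|\xi|^2&=\sigma_k^{-2}|\xi-\gamma_k|^2-\tau^2\sigma_k^2|b_k|^2, && \xi\in\R^n.\label{sq2}
\end{align}

\subsection{The distance}

The formula for $d$ is known (see \cite{Pa,Li21} and \cite[Theorem~2.1]{CLTY}), but it has a short direct proof.

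\begin{lemma}\label{dist}
We have $d^2=\phi(\theta)\sim|x-x'|^2+\tau^2L^2$.
\end{lemma}

\begin{proof}
The number $d^2$ is the least energy of a horizontal curve on $[0,1]$ from $g$ to $g'$. Fix its $x$-component $c$, an $H^1$ path from $x$ to $x'$. By Cauchy--Schwarz, the least energy is then $\int|\dot c|^2+r^2/\int|c|^2$. Let $z_k=\int_0^1c(t)\sin(k\pi t)\,dt$, so that $\int_0^1\dot c(t)\cos(k\pi t)\,dt=k\pi z_k-b_k$. By Parseval's identity and \eqref{crit}--\eqref{sq2}, this energy is
\begin{multline*}
|x-x'|^2+2\sum_k|k\pi z_k-b_k|^2+\frac{r^2}{2\|z\|^2}\\
=\phi(\theta)+2\sum_k\sigma_k^{-2}|z_k-\gamma_k|^2+2\tau^2\Big(\|z\|-\frac{L^2}{\|z\|}\Big)^2 .
\end{multline*}
The last two terms vanish for $z=\gamma$. This choice comes from an $H^1$ path from $x$ to $x'$, because $k\pi\gamma_k-b_k=\tau^2\sigma_k^2b_k$ is square summable. Hence $d^2=\phi(\theta)$. The comparison follows from \eqref{crit} and $\sigma_k|b_k|\le|\gamma_k|$.
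\end{proof}

We have $\sigma_1^2\sim1/\eps$, $\sigma_k\sim1/k$ for $k\ge2$, and $|b_k|^2=R^2(1-(-1)^ka)$. Therefore
\begin{equation}\label{size1}
L^2\sim R^2\,\frac{1+a+\eps^2}{\eps^2},\qquad
|y|\sim\beta\sqrt\eps\,L,\qquad
\bV(i\theta)=\prod_k(k\pi\sigma_k)^n\sim\eps^{-\frac n2}.
\end{equation}
Together with Lemma~\ref{dist}, this gives $d+R\lesssim L$ and
\begin{equation}\label{size2}
L\sim d\ \text{ if }\eps\le1,\qquad L\sim R\ \text{ if }\eps>1,\qquad
\Lambda\sim1+d+R\ \text{ in both cases}.
\end{equation}

\subsection{The kernel}

Consider the two Gaussian sequences, both almost surely square summable,
\[
B_k=\frac{b_k+Z_k}{k\pi},\qquad Y_k=\gamma_k+\sigma_kZ_k .
\]
Put $\rho=\|B\|$, $N=\|Y\|$, $w=N-L^2/N$, $\kappa=(2\pi)^{n'/2}(4\pi)^{-n/2-n'}$, and
\[
F=\kappa\,\rho^{-n'}\exp\Big(-\frac{|x-x'|^2}4-\frac{r^2}{8\rho^2}\Big),
\qquad G=N^{-n'}e^{-\tau^2w^2/2}.
\]

\begin{proposition}\label{rep}
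For all $g,g'$,
\begin{equation}\label{mix}
p(g,g')=\E F .
\end{equation}
Under {\rm(A)}, for every Borel function $\chi\ge0$,
\begin{equation}\label{tilt}
\E[\chi(\rho)F]=\kappa\,\bV(i\theta)\,e^{-d^2/4}\,\E[\chi(N)G].
\end{equation}
In particular $p(g,g')=\kappa\,\bV(i\theta)\,e^{-d^2/4}\,\E G$, which is \eqref{intro}.
\end{proposition}

\begin{proof}
For $s\ge0$,
\[
\E e^{-\frac s2|b_k+Z_k|^2}=(1+s)^{-\frac n2}\exp\Big(-\frac{s|b_k|^2}{2(1+s)}\Big).
\]
Take $s=|\lambda|^2/(k\pi)^2$ and multiply over $k$. By \eqref{V} and \eqref{Psi},
\[
\bV(\lambda)\,e^{-\Psi(|\lambda|)/4}=e^{-|x-x'|^2/4}\,\E e^{-|\lambda|^2\rho^2/2}.
\]
The left side is integrable, so we may insert this in \eqref{mehler} and integrate in $\lambda$ first. That integral is the Fourier transform of a Gaussian, and we obtain \eqref{mix}.

Next, \eqref{sq1} gives
\[
F=\kappa\,e^{-\frac14(|x-x'|^2+2\tau r)}\;
\rho^{-n'}e^{-\frac{\tau^2}2(\rho-L^2/\rho)^2}\;\prod_ke^{\tau^2|B_k|^2/2}.
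\]
By \eqref{sq2}, the density of $B_k$ multiplied by $e^{\tau^2|\xi|^2/2}$ is the density of $Y_k$ multiplied by $m_k=(k\pi\sigma_k)^ne^{\tau^2\sigma_k^2|b_k|^2/2}$. Hence the law of $B$ weighted by $\prod_ke^{\tau^2|B_k|^2/2}$ is $\prod_km_k$ times the law of $Y$: these measures agree on cylinder sets, by independence and monotone convergence. Finally, \eqref{crit} and Lemma~\ref{dist} give
\[
e^{-\frac14(|x-x'|^2+2\tau r)}\prod_km_k=\bV(i\theta)\,e^{-d^2/4}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Sharp estimates for $p$}{Sharp estimates for p}}\label{S4}

\subsection{Preliminaries}

\begin{lemma}\label{shell}
Let $\xi\in\R^n$, $\eta=|\xi|$ and $t>0$. Then
\[
\PP\big(\,\big||\xi+Z_1|^2-\eta^2\big|\le t\,\big)\sim
\Phi(\eta,t):=\frac t{1+\eta+t}\Big(\frac{\eta^2+t}{1+\eta^2+t}\Big)^{\frac n2-1}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\eta\,\omega_0$ with $|\omega_0|=1$. The density of $|\xi+Z_1|$ at $s>0$ is
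\[
(2\pi)^{-\frac n2}s^{n-1}e^{-\frac12(s-\eta)^2}
\int_{\mathbb S^{n-1}}e^{-\frac12s\eta|\omega-\omega_0|^2}d\omega
\ \sim\ \frac{s^{n-1}e^{-\frac12(s-\eta)^2}}{(1+s\eta)^{(n-1)/2}},
\]
where $d\omega$ is counting measure if $n=1$. Suppose $t\le1+\eta$. Then $|s^2-\eta^2|\le t$ forces $|s-\eta|\le2$, so the density is $\sim s^{n-1}(1+\eta)^{1-n}$ on this set. The probability is thus comparable to
\[
\frac{(\eta^2+t)^{n/2}-(\eta^2-t)_+^{n/2}}{(1+\eta)^{n-1}}
\sim\frac{t\,(\eta^2+t)^{\frac n2-1}}{(1+\eta)^{n-1}}\sim\Phi(\eta,t).
\]
For $t\ge1+\eta$ we have $\Phi(\eta,t)\sim1$, and the probability is $\sim1$ by monotonicity in $t$.
\end{proof}

Put $Q=\Phi(|y|,\eps\Lambda)$. From the definition of $\Phi$ and $|y|\lesssim\Lambda$,
\begin{equation}\label{Phi}
\Phi(\eta,st)\le s^n\,\Phi(\eta,t)\ \text{ for }s\ge1,\qquad Q\sim1\ \text{ if }\eps>1.
\end{equation}

\subsection{\texorpdfstring{Estimates of $\E G$}{Estimates of EG}}

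We separate the first vector from the others. The variables
\[
N_1=\|(Y_1,\gamma_2,\gamma_3,\dots)\|,\qquad D=|N_1-L|
\]
depend only on $Z_1$, while
\[
T_1=\|(\sigma_kZ_k)_{k\ge2}\|,\qquad K=1+T_1+\|(Y_k)_{k\ge2}\|^{-1}
\]
are independent of $Z_1$. Let $M=K+D$. The triangle inequality gives
\begin{equation}\label{tri}
|N-N_1|\le T_1,\qquad D\le\sigma_1|Z_1|,\qquad 1+|N-L|\le M .
\end{equation}
Since $1/N\le M$ and $|w|=|N-L|(1+L/N)$, it follows that
\begin{equation}\label{ptw}
N\le\Lambda M,\qquad \Lambda/N\le2M^2,\qquad D-K\le|w|\le3M^3 .
\end{equation}

\begin{lemma}\label{mom}
Let $j\ge0$ be an integer.
\begin{enumerate}
\item[\rm(a)] $\E K^j\lesssim_j1$.
\item[\rm(b)] $Q\lesssim\PP(D\le s)\lesssim s^{2n}Q$ for $s\ge1$.
\item[\rm(c)] If a random variable $S$ satisfies $D\le|S|+2K$, then $\E[M^je^{-S^2/2}]\lesssim_jQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Recall that $\sigma_k\sim1/k$ for $k\ge2$. Minkowski's inequality bounds every moment of $T_1^2=\sum_{k\ge2}\sigma_k^2|Z_k|^2$. The vector $(Y_2,\dots,Y_{j+2})$ has density $\lesssim_j1$ in a space of dimension greater than $j$. Hence the moment of order $-j$ of its norm is $\lesssim_j1$.

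(b) We have
\[
\sigma_1^2\,\big||y+Z_1|^2-|y|^2\big|=|N_1^2-L^2|=D\,(N_1+L),
\]
and $\max(D,L)\le N_1+L\le D+2L$. Therefore, for $s\ge1$,
\[
\{|N_1^2-L^2|\le\Lambda\}\subset\{D\le s\}\subset\{|N_1^2-L^2|\le3s^2\Lambda\}.
\]
Apply Lemma~\ref{shell} and \eqref{Phi}, using $\sigma_1^{-2}\sim\eps$.

(c) Since $1+D\le M\le3K(1+|S|)$,
\[
M^je^{-S^2/2}\lesssim_jK^{j+2n+1}\,(1+D)^{-2n-1}.
\]
The two factors are independent. The first has bounded expectation by (a). By (b), the second has expectation $\lesssim\sum_{i\ge0}2^{-(2n+1)i}\,\PP(D\le2^i)\lesssim Q$.
\end{proof}

Theorem~\ref{main} needs only the case $j=0$ of the next statement.

\begin{proposition}\label{key}
For every integer $j\ge0$, we have $\E[M^jG]\sim_j\Lambda^{-n'}Q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{mom}(a), there is a constant $C$ with $\PP(K\le C)\ge\frac12$. By independence and Lemma~\ref{mom}(b), the event $\{K\le C,\ D\le1\}$ has probability $\gtrsim Q$. On this event \eqref{ptw} gives $G\gtrsim\Lambda^{-n'}$. As $M\ge1$, the lower bound follows.

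For the upper bound, \eqref{ptw} gives
\[
M^jG\lesssim\Lambda^{-n'}M^{j+2n'}e^{-\tau^2w^2/2}.
\]
If $\eps\le1$, then $\tau>2$, and we apply Lemma~\ref{mom}(c) with $S=w$. If $\eps>1$, then $M\le K+|Z_1|$ has bounded moments, and $Q\sim1$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{main}}{Proof of the main theorem}}

Propositions~\ref{rep} and~\ref{key}, with \eqref{size1} and \eqref{size2}, give
\begin{equation}\label{final}
p(g,g')\sim e^{-d^2/4}\,(1+d+R)^{-n'}\,\eps^{-\frac n2}\,Q .
\end{equation}
It remains to rewrite $Q$. Let $\eta=\beta\sqrt\eps\,d$ and $t=\eps(1+d)$. Then $Q\sim\Phi(\eta,t)$: for $\eps\le1$ because $L\sim d$, and for $\eps>1$ because both sides are $\sim1$. Since $\beta\le1$ and $\eps\le\pi$,
\begin{gather*}
\eta^2+t\sim t\,(1+\beta\sqrt d)^2,\qquad
1+\eta+t\sim1+\beta\sqrt\eps\,d+\eps d,\\
1+\eta^2+t\sim\big(1+\beta\sqrt\eps\,d+\sqrt{\eps d}\,\big)^2 .
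\end{gather*}
Hence
\[
\eps^{-\frac n2}Q\sim\frac{(1+d)^{\frac n2}}{1+\beta\sqrt\eps\,d+\eps d}
\left(\frac{1+\beta\sqrt d}{1+\beta\sqrt\eps\,d+\sqrt{\eps d}}\right)^{n-2},
\]
and \eqref{final} is the assertion of the theorem.\qed

\section{\texorpdfstring{Uniform asymptotics for $p$}{Uniform asymptotics for p}}\label{S5}

Note that $y=(1-\tau^2/\pi^2)^{-1/2}(x+x')$. For $\xi\in\R^n$ put
\[
\mathbf W(\xi)=\frac{|y|^2-|\xi|^2}{\pi^2-\tau^2}\,\theta,\qquad
\mathbb A(\xi)=\frac{|\xi|^2}{\pi^2-\tau^2}\,\I_{n'}+\sum_{k\ge2}\hess\varphi_k(\theta).
\]
These are the quantities $\mathbf W_{g,g'}$ and $\mathbb A_{g,g'}$ of \cite{CLTY}.

\begin{theorem}\label{asym}
{\rm(i)} If $\eps\ge\delta>0$ and $R\ge1$, then
\[
p(g,g')=\frac{2^{n'}\kappa\,\bV(i\theta)\,e^{-d^2/4}}{\sqrt{\det(-\hess\phi(\theta))}}\,
\big(1+O_\delta(R^{-1})\big).
\]
{\rm(ii)} There is a constant $C$ such that, if $\eps\le1$ and $d\ge C$, then
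\[
p(g,g')=\frac{\kappa\,\bV(i\theta)\,e^{-d^2/4}}{(2\pi)^{n/2}}
\int_{\R^n}\frac{e^{-\frac12|\xi-y|^2-\frac12\mathbf W(\xi)\tr\mathbb A(\xi)^{-1}\mathbf W(\xi)}}
{\sqrt{\det\mathbb A(\xi)}}\,d\xi\ \big(1+O(d^{-1})\big).
\]
\end{theorem}

\begin{remark}
The leading terms are those of \cite[Theorems~3.1 and~5.1]{CLTY}, where the remainders are $O_\delta(R^{-1/4})$ and $O(d^{-1/4})$.
\end{remark}

\begin{proof}
Let $\ell=0$ in case (i) and $\ell=1$ in case (ii). We linearize $N^2$ in the variables $Z_k$ with $k>\ell$. With $N_0=L$,
\[
N^2=N_\ell^2+\zeta_\ell+T_\ell^2,\qquad
\zeta_\ell=2\sum_{k>\ell}\sigma_k\,\gamma_k\cdot Z_k,\qquad
T_\ell=\|(\sigma_kZ_k)_{k>\ell}\| .
\]
We shall compare $G$ with
\[
G_\ell=N_\ell^{-n'}e^{-\tau^2w_\ell^2/2},\qquad
w_\ell=\frac{N_\ell^2-L^2+\zeta_\ell}{N_\ell}.
\]

\emph{Step 1: the leading term.}
The variable $\zeta_\ell$ is independent of $N_\ell$ and is centred Gaussian with variance $v_\ell=4\sum_{k>\ell}\sigma_k^2|\gamma_k|^2$. Integrating it out gives
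\begin{equation}\label{lead}
\E G_\ell=\E\left[\frac{N_\ell^{1-n'}}{\sqrt{N_\ell^2+v_\ell\tau^2}}
\exp\Big(-\frac{\tau^2(N_\ell^2-L^2)^2}{2(N_\ell^2+v_\ell\tau^2)}\Big)\right].
\end{equation}
Differentiation gives $\hess\varphi_k(\theta)=|\gamma_k|^2(\I_{n'}+4\sigma_k^2\,\theta\theta\tr)$. Hence
\begin{gather*}
-\tfrac14\hess\phi(\theta)=L^2\,\I_{n'}+v_0\,\theta\theta\tr,\\
\mathbb A(y+Z_1)=N_1^2\,\I_{n'}+v_1\,\theta\theta\tr,\qquad
\mathbf W(y+Z_1)=(L^2-N_1^2)\,\theta .
\end{gather*}
The matrix $N_\ell^2\I_{n'}+v_\ell\theta\theta\tr$ acts as $N_\ell^2+v_\ell\tau^2$ on $\R\theta$ and as $N_\ell^2$ on $\theta^\perp$. So in both cases the asserted leading term is exactly $\kappa\bV(i\theta)e^{-d^2/4}\,\E G_\ell$.

\emph{Step 2: a pointwise comparison.}
Let $M_1=M$ and $M_0=M+T_0$. Each of $1$, $|N-L|$, $|N_\ell-L|$ and $T_\ell$ is at most $M_\ell$. We claim that
\begin{equation}\label{cmp}
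|G-G_\ell|\lesssim L^{-1}M_\ell^3\,(G+G_\ell).
\end{equation}
This is trivial if $M_\ell>L/2$. Otherwise $N,N_\ell\in[L/2,3L/2]$ and $|w|\le3M_\ell$, and
\[
|w_\ell-w|=\frac{|(N-N_\ell)\,w-T_\ell^2|}{N_\ell}\lesssim\frac{M_\ell^2}L\le M_\ell,
\qquad\Big|\log\frac N{N_\ell}\Big|\lesssim\frac{M_\ell}L .
\]
Thus $|\log(G/G_\ell)|\lesssim M_\ell^3/L$, which implies \eqref{cmp}.

\emph{Step 3: taking expectations.}
In case (i), $\sigma_1\lesssim_\delta1$, so every moment of $M_0\le2K+2\sigma_1|Z_1|$ is bounded in terms of $\delta$. Also $G+G_0\lesssim L^{-n'}M^{2n'}$ by \eqref{ptw}. Hence $|\E G-\E G_0|\lesssim_\delta L^{-n'-1}$. On the other hand, $v_0\le4\sigma_1^2L^2$ and \eqref{lead} give $\E G_0\gtrsim_\delta L^{-n'}$. Since $L\gtrsim R$, (i) follows.

In case (ii), $\tau>2$ and $L\sim d$, so we may assume $L=\Lambda\ge1$. Cauchy--Schwarz gives $|\zeta_1|\le2N_1T_1$, whence
\[
D\Big(1+\frac L{N_1}\Big)=\frac{|N_1^2-L^2|}{N_1}\le|w_1|+2K .
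\]
So Lemma~\ref{mom}(c) applies to $S=w_1$. Moreover $L/N_1\le1+D/N_1\le1+|w_1|+2K$, and therefore $G_1\lesssim L^{-n'}M^{n'}e^{-w_1^2/2}$. That lemma and Proposition~\ref{key} now give
\[
\E[M^3(G+G_1)]\lesssim L^{-n'}Q\sim\E G .
\]
By \eqref{cmp}, $|\E G-\E G_1|\lesssim d^{-1}\,\E G$. This proves (ii) for $C$ large enough.
\end{proof}

\section{\texorpdfstring{Spatial derivative estimates for $p$}{Spatial derivative estimates for p}}\label{S6}

\begin{proof}[Proof of Theorem \ref{deriv}]
By scaling we take $h=1$. We differentiate \eqref{mix} in $g$, keeping $g'$ and the $Z_k$ fixed. The function $\rho$ does not depend on $u$. Since $\sum_k(k\pi)^{-2}=\frac16$, it satisfies
\[
|X_j\rho|\le1,\qquad X_iX_j\rho=\rho^{-1}\big(\tfrac16\delta_{ij}-X_i\rho\,X_j\rho\big).
\]
Let $\mathcal A$ be the algebra of polynomials, with constant coefficients, in
\[
1/\rho,\qquad X_j\rho,\qquad x_j/\rho,\qquad(u_k-u_k')/\rho^2,
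\]
and let $\nu=(x-x',(u-u')/\rho)$. Each of the fields $X_j,U_{jk}$ maps these generators, and the components of $\nu$, into $\mathcal A$. Now $\log F$ is $-n'\log\rho$ plus a quadratic polynomial in $\nu$. By induction, each component of $\nabla_G^lF$ is $F$ times a polynomial of degree at most $l$ in $\nu$ with coefficients in $\mathcal A$.

For odd $k$ we have $k\pi B_k-\pi B_1=Z_k-Z_1$. Thus, for every $m$,
\[
\inf_x\rho\gtrsim_m|(Z_3-Z_1,Z_5-Z_1,\dots,Z_{2m+1}-Z_1)|.
\]
So $\inf_x\rho$ has finite negative moments of all orders, and we may differentiate under the expectation.

Assume (A). We have $|x|\lesssim L$, $r=2\tau L^2$ and, by Lemma~\ref{dist}, $|x-x'|+\tau L\lesssim d$. The generators of $\mathcal A$ are therefore $O((1+\Lambda/\rho)^2)$, and $|\nu|\lesssim d\,(1+\Lambda/\rho)$. Hence, for some integer $J=J(l)$,
\[
|\nabla_G^l\,p|\lesssim_l(1+d)^l\,\E\big[(1+\Lambda/\rho)^JF\big].
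\]
By \eqref{tilt}, \eqref{ptw} and Proposition~\ref{key},
\[
\E\big[(1+\Lambda/\rho)^JF\big]\lesssim_l\bV(i\theta)\,e^{-d^2/4}\,\E[M^{2J}G]\lesssim_l p(g,g').
\]
This proves the estimate on the dense set $\{x+x'\ne0\}$. It extends to all $g,g'$ by continuity.
\end{proof}

\end{document}
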